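\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\aaa}{\mathfrak a}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{The size of the dimension gap for Anosov representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the limit set of a Borel-Anosov representation in the space of complete flags of \(\R^d\) has Minkowski dimension at most \(\lfloor (d-1)^2/4\rfloor\) plus an absolute constant. We construct Zariski dense examples of dimension at least \(\lfloor (d-1)^2/4\rfloor\). Thus the optimal dimension gap is quadratic in \(d\), while the gap found by Ledrappier and Lessa is linear. We also enlarge the gap for partial flags, and prove their conjecture that a gap exists in other Lie groups.
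\end{abstract}

\section{Introduction}

\subsection{Main results}

Let \(\G\) be an infinite finitely generated group with word length \(|\cdot|\), and let \(d\ge3\). Write \(s_1\ge\dots\ge s_d\) for singular values. Given \(P\subset\{1,\dots,d-1\}\), a representation \(\rho:\G\to\SL(d,\R)\) is \emph{\(P\)-Anosov} when, for some positive constants \(c,C\),
\[\log s_p(\rho(\g))-\log s_{p+1}(\rho(\g))\ge c|\g|-C\qquad(\g\in\G,\ p\in P).\]
It is \emph{Borel-Anosov} when this holds for all \(p\). The notion goes back to \cite{Lab06} and \cite{GW12}. Passing to inverses shows that we lose nothing by assuming that \(P\) is invariant under \(p\mapsto d-p\), and we always do so.

Denote by \(\F_Q\) the manifold of flags of signature \(Q\), with a Riemannian metric. For non-empty \(Q\subset P\), let \(\La_Q\subset\F_Q\) be the limit set of \(\rho\). For any \(Q\) that meets \(P\), let \(\La_Q\) be the preimage of \(\La_{Q\cap P}\) in \(\F_Q\). If \(\rho(\G)\) is Zariski dense, then \(\La_Q\) contains every minimal invariant subset of \(\F_Q\) (see section \ref{boundary}). With \(\dim_M\) the upper Minkowski dimension, we put
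\[\gap(Q):=\dim\F_Q-\dim_M\La_Q .\]

F. Ledrappier and P. Lessa (\cite{LL25}) proved that, for Zariski dense representations, minimal sets in \(\F_Q\) have codimension at least \((M-1)/2\), where \(M:=\#(Q\cap P)\). In the Borel-Anosov case this removes \((d-2)/2\) from the dimension \(d(d-1)/2\) of the space \(\F\) of complete flags. We show that about half of the dimension can be removed. None of our upper bounds requires Zariski density.

\begin{theorem}[Dimension of Borel-Anosov limit sets]\label{main}
The limit set \(\La\subset\F\) of any Borel-Anosov representation in \(\SL(d,\R)\) satisfies
\[\dim_M\La\;\le\;\Big\lfloor\frac{(d-1)^2}{4}\Big\rfloor+\min\Big\{\Big\lceil\frac d2\Big\rceil,\,300\Big\}.\]
In particular \(\dim_M\La\le\lceil d^2/4\rceil\).
\end{theorem}

Up to the bounded second term, which we have not optimized, this is best possible.

\begin{theorem}[Large limit sets]\label{examples}
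For each \(d\ge3\), some Zariski dense Borel-Anosov free subgroup of \(\SL(d,\R)\) has a limit set in \(\F\) of Hausdorff dimension at least \(\lfloor (d-1)^2/4\rfloor\).
\end{theorem}

For \(d=4,6,10\), the upper bounds of \cite{LL25} are \(5,13,41\), those of theorem \ref{main} are \(4,9,25\), and the lower bounds of theorem \ref{examples} are \(2,6,20\).

\begin{theorem}[Dimension gap for partial flags]\label{partial}
Let \(\rho\) be \(P\)-Anosov and let \(Q\) meet \(P\). Put \(k:=\max\{\min(r,d-r):r\in Q\cap P\}\). Then
\[\gap(Q)\ge\frac{k(k+1)}2-1.\]
If \(Q\cap P\) contains \(1\) and \(d-1\), then also \(\gap(Q)\ge\max\{d-3,\frac12\}\).
\end{theorem}

Since \(M\le2k\), this is strictly larger than \((M-1)/2\) whenever \(d\ge4\) and \(M\ge2\). It also gives a gap in the Grassmannian of \(r\)-planes for \(r\)-Anosov representations with \(1<r<d-1\), a case where \(M=1\). Uniform lattices of \(\SL(2,\mathbb C)\subset\SL(4,\R)\) give equality for \(Q=\{2\}\). Uniform lattices of \(\mathrm{SO}(d-1,1)\) have \(\gap(\{1,d-1\})=d-1\). For \(d=3\) we do not improve the bound \(5/2\) of \cite{LL25}; we only remove the density hypothesis.

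It is conjectured in \cite{LL25} that there is a gap in every reductive group, for representations that are Anosov with respect to at least two simple roots. As the center acts trivially on flags, the next statement confirms this. The notation is explained below.

\begin{theorem}[Dimension gap in semisimple groups]\label{general}
Let \(G\) be a connected semisimple Lie group with finite center, let \(\rho:\G\to G\) be \(\theta\)-Anosov, and let \(R\subset\theta\) have \(M\ge2\) elements. Then
\[\dim_M\La_R\le\dim\F_R-\frac1{12}.\]
If \(G\) is simple, \(1/12\) may be replaced by \((M-1)/12\).
\end{theorem}

\subsection{Strategy of the proofs}

\subsubsection{Roots and flags}
Fix a Cartan decomposition \(G=K\exp(\aaa^+)K\), with Cartan projection \(\kappa:G\to\aaa^+\), and give \(\aaa\) the inner product induced by the Killing form. Let \(\Sigma^+\) be the set of positive restricted roots, \(m_\beta\) their multiplicities, and \(\Pi\) the set of simple roots. Let \(w_0\) be the longest element of the Weyl group and \(\iota:=-w_0\). For \(R\subset\Pi\), let \(\Sigma_R\) be the set of positive roots whose support meets \(R\). The flag manifold \(\F_R=G/P_R\) has dimension \(D_R:=\sum_{\beta\in\Sigma_R}m_\beta\).

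A representation \(\rho\) is \emph{\(\theta\)-Anosov} if \(\alpha(\kappa(\rho(\g)))\ge c|\g|-C\) for all \(\alpha\in\theta\) and \(\g\in\G\). As before we assume \(\iota\theta=\theta\). We abbreviate \(a_\g:=\kappa(\rho(\g))\).

\subsubsection{Admissible vectors}
We call \(\eta\in\aaa\) \emph{admissible} if \(\langle\zeta,\eta\rangle>0\) for some \(\zeta\) such that
\begin{equation}\label{zeta}
\zeta\in\aaa^+,\qquad\iota\zeta=\zeta,\qquad\alpha(\zeta)=0\ \text{ for all }\alpha\in\Pi\setminus\theta.
\end{equation}
The vector \(\eta\) need not lie in \(\aaa^+\). We attach to it the linear form
\[\varphi_\eta:=\sum_{\beta\in\Sigma^+,\ \beta(\eta)>0}m_\beta\,\beta .\]
Only finitely many forms arise in this way.

\subsubsection{The Falconer functional}
For \(a\in\aaa^+\), list the numbers \(\beta(a)\), \(\beta\in\Sigma_R\), with multiplicity, as \(\lambda_1(a)\le\dots\le\lambda_{D_R}(a)\). For \(0<s\le D_R\) and \(q=\lceil s\rceil\), the Falconer functional of \cite{LL25} is
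\[F^R_s(a):=\lambda_1(a)+\dots+\lambda_{q-1}(a)+(s-q+1)\lambda_q(a).\]

\subsubsection{Proof of theorems \ref{main}, \ref{partial} and \ref{general}}
The upper bounds come from three statements. In the first two, \(\rho:\G\to G\) is \(\theta\)-Anosov.

\begin{theorem}[Counting inequality]\label{counting}
For every admissible \(\eta\),
\[\sup_{n\ge0}\ \sum_{|\g|=n}e^{-\varphi_\eta(a_\g)}<\infty.\]
\end{theorem}

\begin{theorem}[From counting to dimension]\label{covering}
Let \(\emptyset\ne R\subset\theta\) and \(0<s\le D_R\). Assume that
\begin{equation}\label{criterion}
\text{for each }a\in\aaa^+\text{ there is an admissible }\eta\text{ with }\varphi_\eta(a)\le F_s^R(a).
\end{equation}
Then \(\dim_M\La_R\le s\).
\end{theorem}

\begin{theorem}[Inequalities between sums of roots]\label{roots}
Let \(R\subset\theta\). Condition (\ref{criterion}) holds in the following cases, where \(G=\SL(d,\R)\) in the first three.
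\begin{enumerate}
\item \(R=\{r\}\) and \(s=D_R-k(k+1)/2+1\), with \(k=\min(r,d-r)\).
\item \(R=\{1,d-1\}\) and \(s=D_R-\max\{d-3,\frac12\}\).
\item \(R=\Pi\) and \(s=\lfloor(d-1)^2/4\rfloor+\min\{\lceil d/2\rceil,300\}\).
\item \(M=\#R\ge2\) and \(s=D_R-1/12\); or \(s=D_R-(M-1)/12\) when \(G\) is simple.
\end{enumerate}
\end{theorem}

Theorems \ref{main} and \ref{general} follow at once. For \(R\subset Q\cap P\), the smooth bundle \(\F_Q\to\F_R\) maps \(\La_Q\) into \(\La_R\). Hence \(\gap(Q)\ge\gap(R)\), and theorem \ref{partial} follows as well.

The gap in \cite{LL25} comes from the injectivity of the boundary maps. It gives an entropy bound that corresponds to theorem \ref{counting} with \(\eta\) a fundamental coweight. We use transversality instead. Suitable Schubert varieties attached to distinct limit points are disjoint in an auxiliary flag manifold, for which \(\rho\) need not be Anosov, and we compare the volumes of boxes placed along them. In \(\SL(d,\R)\) this bounds the growth by sums of as few as \(\lceil d/2\rceil\) roots.

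Theorems \ref{counting}, \ref{covering} and \ref{roots} are proved in sections \ref{seccount}, \ref{seccover} and \ref{secroots}. The examples are built in section \ref{secexamples}.

\subsection{Related facts}

Counting orbit points by their shadows goes back to Sullivan (\cite{Sul79}). Disjoint Schubert varieties along the limit set appear in the construction of domains of discontinuity in \cite{GW12} and \cite{KLP18a}. Lemma \ref{tits} is the disjointness of the metric thickenings of \cite{KLP18a}. Disjoint families of subspaces were used in \cite{CT20} to bound cohomological dimension. The covering argument of section \ref{seccover} is that of \cite{PSW23} and \cite{LL25}, written for general \(G\). The examples use a blender in the sense of Bonatti and D\'{\i}az (\cite{BD96}).

Let \(\psi\) be Quint's growth indicator and \(\Phi:=\sum_{\beta\in\Sigma^+}m_\beta\beta\). By spectral methods, Lutsko, Weich and Wolf (\cite{LWW24}) and Wolf (\cite{Wol25}) proved that \(\psi\le\Phi/2\) when \(\theta\) contains two \(\iota\)-orbits. At \(a=(1,0,\dots,0,-1)\) this bound equals \(d-1\), and the bounds of \cite{LL25} equal \(d\). So, used in (\ref{criterion}), these inequalities cannot give a gap above \(d-2\) in \(\F\).

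Theorem \ref{counting} gives \(\psi\le\varphi_\eta\) for all admissible \(\eta\), and this contains the bound \(\psi\le\Phi/2\) just quoted. Indeed, two \(\iota\)-orbits provide independent vectors \(\zeta,\zeta'\) satisfying (\ref{zeta}). Choose a regular \(\eta\) with \(\langle\zeta,\eta\rangle>0>\langle\zeta',\eta\rangle\). Then \(\pm\eta\) are both admissible, and \(\varphi_\eta+\varphi_{-\eta}=\Phi\).

We obtain no gap in projective space. There, Yao (\cite{Yao26}) has shown that the limit set of a \(1\)-Anosov subgroup never has full Hausdorff dimension for \(d\ge3\). For \(d=3\), see also the dimension formula of Li, Pan and Xu (\cite{LPX23}).

\section{Packing by boxes and proof of theorem \ref{counting}}\label{seccount}

\subsection{Boundary maps}\label{boundary}

For each \(\g\), fix a decomposition \(\rho(\g)=k_\g e^{a_\g}l_\g\) with \(k_\g,l_\g\in K\). We use the following standard facts (\cite{GGKW17}, \cite{KLP17}, \cite{KLP18b}, \cite{BPS19}). The group \(\G\) is hyperbolic. There is a continuous equivariant map \(\xi:\partial\G\to\F_\theta\) that sends distinct points to transverse flags. Moreover, for \(x,y\in\partial\G\),
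\begin{equation}\label{cartan}
k_\g P_\theta\to\xi(x)\ \text{ as }\g\to x,\qquad l_\g^{-1}w_0P_\theta\to\xi(y)\ \text{ as }\g^{-1}\to y.
\end{equation}
The limit set \(\La_R\) is the projection of \(\xi(\partial\G)\) to \(\F_R\).

Let \(\mathcal O\subset\F_\theta\) be the open set of flags transverse to \(w_0P_\theta\). As \(|\g|\to\infty\), the maps \(e^{a_\g}\) converge to the constant \(P_\theta\), uniformly on compact subsets of \(\mathcal O\). With (\ref{cartan}) this gives the following: if \(\g_n\to x\), \(\g_n^{-1}\to y\), and \(z_n\) tends to a flag transverse to \(\xi(y)\), then
\begin{equation}\label{contraction}
\rho(\g_n)z_n\to\xi(x).
\end{equation}
If \(\rho(\G)\) is Zariski dense, every orbit in \(\F_\theta\) contains a flag transverse to \(\xi(y)\), so its closure meets \(\La_\theta\). This is why minimal sets lie over the limit set.

\subsection{The auxiliary flag manifold}

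For \(H\in\aaa\setminus\{0\}\), let \([H]\) be the endpoint of the ray \(e^{tH}K\) in the visual boundary of \(G/K\). The angular metric \(\angle\) on this boundary is \(G\)-invariant, and \(\angle([H],[H'])\) is the Euclidean angle between \(H\) and \(H'\) (\cite{BH99}, chapters II.9 and II.10).

Fix an admissible \(\eta\). The orbit \(X:=G[\eta]=K[\eta]\) is a compact manifold, which we endow with a \(K\)-invariant Riemannian volume. The map \(Z\mapsto\exp(Z)[\eta]\) is a chart of \(X\), defined on the sum of the root spaces \(\mathfrak g_\beta\) with \(\beta(\eta)<0\).

\begin{lemma}\label{tits}
If \(g[\eta]=g'[\eta]\), then the flags \(gP_\theta\) and \(g'P_\theta\) are not transverse.
\end{lemma}
\begin{proof}
Take \(\zeta\) as in (\ref{zeta}) with \(\langle\zeta,\eta\rangle>0\). By the triangle inequality,
\[\angle(g[\zeta],g'[\zeta])\le2\angle([\zeta],[\eta])<\pi.\]
The group \(P_\theta\) fixes \([\zeta]\), and every transverse pair is a translate of \((P_\theta,w_0P_\theta)\). If the two flags were transverse, the left side would therefore be \(\angle([\zeta],[w_0\zeta])\). This equals \(\pi\), because \(w_0\zeta=-\zeta\).
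\end{proof}

\subsection{Proof of theorem \ref{counting}}

Choose a compact neighborhood \(V\) of the identity in \(G\) with \(VP_\theta\subset\mathcal O\), and set
\[B_\g:=k_\g e^{a_\g}V[\eta]\subset X.\]

\begin{lemma}\label{volume}
There is \(c_0>0\) such that \(\operatorname{vol}(B_\g)\ge c_0e^{-\varphi_\eta(a_\g)}\) for all \(\g\).
\end{lemma}
\begin{proof}
In the chart above, \(V[\eta]\) contains a product of balls of some radius \(\e\), one in each \(\mathfrak g_\beta\). The map \(e^{a}\) multiplies \(\mathfrak g_\beta\) by \(e^{\beta(a)}\). So for \(a\in\aaa^+\), the set \(e^aV[\eta]\) contains the product of the balls of radii \(\e\min\{1,e^{\beta(a)}\}\). This product lies in a fixed bounded part of the chart. Only negative roots \(\beta\) can give a radius smaller than \(\e\), and their opposites are the roots that occur in \(\varphi_\eta\).
\end{proof}

\begin{lemma}\label{overlap}
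There is \(L\) such that, if \(|\g|=|\g'|\) and \(B_\g\cap B_{\g'}\ne\emptyset\), then \(|\g^{-1}\g'|\le L\).
\end{lemma}
\begin{proof}
Otherwise there are such pairs \(\g_n,\g_n'\) for which \(h_n:=\g_n^{-1}\g_n'\) satisfies \(|h_n|\to\infty\). By lemma \ref{tits}, there are flags \(z_n\in l_{\g_n}^{-1}VP_\theta\) and \(z_n'\in l_{\g_n'}^{-1}VP_\theta\) such that \(\rho(\g_n)z_n\) and \(\rho(\g'_n)z'_n\) are not transverse. Equivalently,
\begin{equation}\label{nontransverse}
z_n\text{ is not transverse to }\rho(h_n)z_n'.
\end{equation}
Pass to a subsequence along which \(\g_n^{-1}\to y\) and \((\g_n')^{-1}\to y'\) in \(\partial\G\), while \(z_n\to z\), \(z_n'\to z'\), and \(l_{\g_n},l_{\g_n'}\) converge. By (\ref{cartan}) and the choice of \(V\), the flag \(z\) is transverse to \(\xi(y)\), and \(z'\) is transverse to \(\xi(y')\).

The Gromov product of \(\g_n^{-1}\) and \(h_n\) at the identity is
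\[\tfrac12\big(|\g_n|+|h_n|-|\g_n'|\big)=\tfrac12|h_n|\to\infty.\]
So \(h_n\to y\), and in the same way \(h_n^{-1}\to y'\). By (\ref{contraction}), \(\rho(h_n)z_n'\to\xi(y)\). Transversality being an open condition, this contradicts (\ref{nontransverse}).
\end{proof}

For each \(n\), a point of \(X\) thus belongs to a uniformly bounded number of the sets \(B_\g\) with \(|\g|=n\). The sum of their volumes is bounded independently of \(n\), and lemma \ref{volume} gives the theorem. \qed

\section{Covering by balls and proof of theorem \ref{covering}}\label{seccover}

\begin{lemma}\label{shadow}
There are a compact set \(\mathcal C\subset\mathcal O\) and an integer \(n_0\) with the following property. If \(\g\) lies on a geodesic ray from the identity to \(x\in\partial\G\) and \(|\g|\ge n_0\), then \(\xi(x)\in k_\g e^{a_\g}\mathcal C\).
\end{lemma}
\begin{proof}
If not, there are such pairs \((\g_n,x_n)\) with \(|\g_n|\to\infty\) for which \(l_{\g_n}\xi(\g_n^{-1}x_n)\) leaves every compact subset of \(\mathcal O\). We may assume \(l_{\g_n}\to l\), \(\g_n^{-1}\to y\) and \(\g_n^{-1}x_n\to y'\). A geodesic from \(\g_n^{-1}\) to \(\g_n^{-1}x_n\) passes through the identity, so \(y\ne y'\). Hence \(\xi(y')\) is transverse to \(\xi(y)=l^{-1}w_0P_\theta\). This says that \(l\xi(y')\in\mathcal O\), a contradiction.
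\end{proof}

We may assume \(s<D_R\). Fix \(s'\in(s,D_R]\). We have \(F^R_{s'}\ge F^R_s+(s'-s)\lambda_1\), and \(\lambda_1(a_\g)\ge c|\g|-C\) because \(R\subset\theta\). By (\ref{criterion}) and theorem \ref{counting},
\[S:=\sum_{\g\in\G}e^{-F^R_{s'}(a_\g)}\le\sum_{\varphi}\sum_{n\ge0}e^{-(s'-s)(cn-C)}\sum_{|\g|=n}e^{-\varphi(a_\g)}<\infty,\]
where \(\varphi\) runs over the finitely many forms \(\varphi_\eta\) with \(\eta\) admissible.

Put \(q=\lceil s'\rceil\) and let \(\e>0\) be small. On a geodesic ray from the identity to \(x\in\partial\G\), take the first \(\g\) with \(\lambda_q(a_\g)\ge\log(1/\e)\). Multiplication by a generator changes \(a_\g\) by a bounded amount. So \(\lambda_q(a_\g)\le\log(1/\e)+C_1\), and \(|\g|\ge n_0\) if \(\e\) is small enough.

In the chart \(Z\mapsto\exp(Z)P_R\), \(Z\in\bigoplus_{\beta\in\Sigma_R}\mathfrak g_{-\beta}\), the projection of \(\mathcal C\) to \(\F_R\) is bounded. The projection of \(e^{a_\g}\mathcal C\) therefore lies in a box with sides \(C_2e^{-\lambda_j(a_\g)}\), \(1\le j\le D_R\), inside a fixed bounded part of the chart. So the projection of \(k_\g e^{a_\g}\mathcal C\) is covered by at most
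\[C_3\prod_{j<q}e^{\lambda_q(a_\g)-\lambda_j(a_\g)}=C_3\,e^{s'\lambda_q(a_\g)-F^R_{s'}(a_\g)}\le C_4\,\e^{-s'}e^{-F^R_{s'}(a_\g)}\]
balls of radius \(\e\). The constants do not depend on \(\g\) or \(\e\). By lemma \ref{shadow}, \(\La_R\) is covered by \(C_4S\e^{-s'}\) such balls. Letting \(s'\downarrow s\) ends the proof. \qed

\section{Sums of roots and proof of theorem \ref{roots}}\label{secroots}

\subsection{Admissible subsets}

Until section \ref{secgeneral}, \(G=\SL(d,\R)\) and intervals are intervals of integers. Positive roots are identified with pairs \((i,j)\), \(i<j\). Call \(I\subset[1,d]\) \emph{admissible} if, for some \(k\in\theta\) with \(k\le d/2\),
\begin{equation}\label{admissible}
\#(I\cap[1,k])>\#(I\cap(d-k,d]).
\end{equation}
The indicator vector of \(I\), minus its mean, is then an admissible \(\eta\): take for \(\zeta\) the indicator of \([1,k]\) minus that of \((d-k,d]\). The corresponding form is
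\[\varphi_I(a)=\sum_{i<j,\ i\in I,\ j\notin I}(a_i-a_j).\]

Fix \(a\in\aaa^+\). When \(s\) is an integer, order \(\Sigma_R\) by increasing \(a_i-a_j\), with ties ordered by increasing \(j-i\). Let \(J\) consist of the first \(s\) pairs and \(N\) of the others. Then \(F_s^R(a)=\sum_{(i,j)\in J}(a_i-a_j)\), and
\begin{equation}\label{upward}
(i,j)\in N,\quad i'\le i,\quad j\le j'\quad\Longrightarrow\quad(i',j')\in N.
\end{equation}
For \(1\le t<d\), define
\[f(t):=\#\{(i,j)\in J:i\le t<j\},\qquad w_I(t):=\#(I\cap[1,t])\cdot\#((t,d]\setminus I).\]
These are the coefficients of \(a_t-a_{t+1}\ge0\) in \(F_s^R(a)\) and in \(\varphi_I(a)\). We say that \(I\) \emph{fits} if \(w_I\le f\). In that case \(\varphi_I(a)\le F_s^R(a)\). In particular, \(I\) fits if all the pairs occurring in \(\varphi_I\) belong to \(J\).

\subsection{Proof of (1) and (2)}

In case (1), \(\#N=k(k+1)/2-1\). There are \(k(k+1)/2\) pairs \((q,d+1-p)\) with \(p,q\ge1\) and \(p+q\le k+1\), and they all belong to \(\Sigma_R\). By (\ref{upward}), one of them with \(p+q=k+1\) is in \(J\). Take
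\[I=[q,r]\cup(d+1-p,d].\]
The two sides of (\ref{admissible}) are \(p\) and \(p-1\), so \(I\) is admissible. The pairs in \(\varphi_I\) form the set \([q,r]\times(r,d+1-p]\), which lies in \(J\) by (\ref{upward}).

In case (2), \(D_R=2d-3\), so \(s=d\) for \(d\ge4\) and \(s=5/2\) for \(d=3\). Put \(\Delta=a_1-a_d\) and \(\mu_j=\min\{a_1-a_j,a_j-a_d\}\le\Delta/2\). The roots in \(\Sigma_R\) take the values \(\Delta\), and \(\mu_j\) and \(\Delta-\mu_j\) for \(1<j<d\). Let \(t\) be the largest index in \([1,d-1]\) with \(a_1-a_t\le\Delta/2\). The set \(I=\{1\}\cup(t,d-1]\) is admissible, and
\[\varphi_I(a)=\Delta+\sum_{1<j<d}\mu_j.\]
For \(d\ge4\), \(F_d^R(a)\) is the sum of the \(\mu_j\) and of two further values, each at least \(\Delta/2\). For \(d=3\), \(F^R_{5/2}(a)=3\Delta/2\). In both cases \(\varphi_I(a)\le F^R_s(a)\). \qed

\subsection{Proof of (3) when \(d\le600\)}

The estimates of this subsection hold for all \(d\ge3\). Put
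\[n=\lfloor d/2\rfloor,\qquad m=\lceil d/2\rceil,\qquad c=\min\{m,300\}.\]
Since \(\binom d2-mn=\lfloor(d-1)^2/4\rfloor\), we have \(\#N=mn-c\). Using only this and (\ref{upward}), we find an admissible set that fits.

Let \(\sigma(t)\) be the number of pairs of \(N\) with both entries in \([1,t]\), and \(\tau(t)\) the number with both entries in \((t,d]\). The reflection \(i\mapsto d+1-i\) preserves our hypotheses on \(N\) and exchanges \(\sigma(m)\) with \(\tau(n)\). If \(I\) is admissible, so is the complement of its mirror image, whose function \(w\) is \(w_I(d-t)\). Hence we may assume
\[u:=\tau(n)\le\sigma(m).\]

For \(1\le p\le n\), write \(q=m+1-p\) and
\[I_p:=(n-p,n]\cup(d+1-p,d].\]
This set is admissible, with \(k=n\). The pairs in \(\varphi_{I_p}\) form the set \((n-p,n]\times(n,n+q]\). The non-zero values of \(w_{I_p}\) are
\[w_{I_p}(n-\alpha)=q(p-\alpha)\quad(0\le\alpha<p),\qquad w_{I_p}(n+\beta)=p(q-\beta)\quad(0\le\beta<q).\]
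The extreme pairs \((n-p+1,n+q)\), \(1\le p\le n\), are exactly the pairs with \(j-i=m\). If one of them is in \(J\), the corresponding \(I_p\) fits. So we assume from now on that
\begin{equation}\label{stair}
N\text{ contains every pair with }j-i\ge m.
\end{equation}

Counting the pairs with \(i\le t<j\), we get
\begin{align}
f(t)&=t(d-t)-mn+c+\sigma(t)+\tau(t),\label{global}\\
f(t)&\ge(t-t_0)(d-t)-\tau(t_0)&&\text{for }t\ge t_0,\label{right}\\
f(t)&\ge t(n-t)-\sigma(m)&&\text{for }t\le n.\label{left}
\end{align}
Let \(\ell_j:=\sigma(j)-\sigma(j-1)=\#\{i:(i,j)\in N\}\). This sequence is non-decreasing by (\ref{upward}), and \(\ell_j\ge j-m\) by (\ref{stair}). So for \(t\ge m\),
\[Y(t):=\sigma(m)-u+\sum_{j=1}^{t-m}(\ell_{m+j}-j)\]
is a sum of non-negative terms. For either parity of \(d\), (\ref{global}) becomes
\begin{equation}\label{nearright}
f(t)=c+u-\tfrac12\beta(\beta-1)+Y(t)+\tau(t)\qquad(t=n+\beta,\ \beta\ge1).
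\end{equation}
For \(t=n-\alpha\) with \(\alpha\ge0\), (\ref{stair}) gives \(\tau(t)\ge u+\frac12\alpha(\alpha+1)\). Also \(t(d-t)-mn\ge-\alpha(\alpha+1)\). Hence
\begin{equation}\label{nearleft}
f(t)\ge c+u-\tfrac12\alpha(\alpha+1)+\sigma(t)\qquad(t=n-\alpha,\ \alpha\ge0).
\end{equation}

From now on, \(p\) is the least positive integer such that \(u\le p(m-1-p)\) or \(3p>m\). Then \(p\le m/3+1\), so \(p\le n\) and \(q-p/2\ge(m-1)/2\). By minimality,
\begin{equation}\label{ulower}
u\ge(p-1)(m-p)=pq-m.
\end{equation}

\begin{lemma}\label{window}
The difference \(E(t):=f(t)-w_{I_p}(t)\) satisfies:
\begin{enumerate}
\item[(a)] \(E(t)\ge c-m+\sigma(t)+\alpha(m-1)/2\) for \(t=n-\alpha\), \(0\le\alpha<p\);
\item[(b)] \(E(t)\ge c-m+Y(t)+\tau(t)+\beta\) for \(t=n+\beta\), \(1\le\beta<\min\{2p,q\}\);
\item[(c)] \(E(t)\ge0\) for all other \(t\).
\end{enumerate}
\end{lemma}
\begin{proof}
In case (a), (\ref{nearleft}) and (\ref{ulower}) give
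\[E(t)\ge c-m+\sigma(t)+\alpha\big(q-\tfrac12(\alpha+1)\big),\]
and \(\alpha+1\le p\). In case (b), (\ref{nearright}) and (\ref{ulower}) give
\[E(t)\ge c-m+Y(t)+\tau(t)+\tfrac12\beta(2p+1-\beta),\]
and \(2p+1-\beta\ge2\). In case (c), either \(w_{I_p}(t)=0\), or \(t=n+\beta\) with \(2p\le\beta\le m-p\). In the latter case \(3p\le m\), so \(u\le p(m-1-p)\). By (\ref{right}) with \(t_0=n\),
\[E(t)\ge\beta(m-\beta)-p(m-1-p)-p(q-\beta)=(\beta-2p)(m-p-\beta)\ge0.\qedhere\]
\end{proof}

If \(d\le600\), then \(c=m\), and the lemma shows that \(I_p\) fits. \qed

\subsection{Proof of (3) when \(d>600\)}

Now \(c=300\) and \(m,n\ge300\). There are two cases.

\subsubsection{The case \(\sigma(m)\le5m\)}
We show that
\[I=[7,13]\cup(n,d-13]\cup(d-6,d]\]
fits. It is admissible, with \(k=13\). Put \((h,x)=(n,t)\) if \(t\le n\), and \((h,x)=(m,d-t)\) if \(t>n\). Then \(h-x=|t-n|\), and
\[w_I(t)=\begin{cases}0&x\le6,\\(x-6)(h-6)&7\le x\le13,\\7(7+h-x)&13\le x\le h.\end{cases}\]
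By (\ref{left}) and (\ref{right}), \(f(t)\ge x(h-x)-5h-5\). For \(7\le x\le13\), this gives
\[f(t)-w_I(t)\ge h-x^2-5>0.\]
For \(13\le x\le h-6\), it gives
\[f(t)-w_I(t)\ge(x-7)(h-x)-5h-54\ge6(h-13)-5h-54>0.\]
For \(h-x\le5\), (\ref{global}) gives \(f(t)\ge c-30>84\ge w_I(t)\).

\subsubsection{The case \(\sigma(m)>5m\)}
We show that \(I_p\) or \(I_1\) fits. The bound in lemma \ref{window}(a) is non-negative. This is clear for \(\alpha\ge3\), and for \(\alpha\le2\) we have \(\sigma(t)\ge\sigma(m)-3m>m\). So if \(I_p\) does not fit, there is \(t=n+\beta\) with \(1\le\beta<2p\) and
\begin{equation}\label{failure}
Y(t)+\tau(t)<m-\beta-c=d-t-c.
\end{equation}

We first deduce that
\begin{equation}\label{ularge}
u\ge m+2p^2.
\end{equation}
Put \(\lambda=u/m\). Since \(\sigma(m)-u\le Y(t)<m\), we have \(\lambda>4\). Since \(u-\beta m\le\tau(t)<m\), we have \(t-m\ge\beta-1>\lambda-2\). Moreover \(\ell_{m+j}\ge\ell_m\ge\sigma(m)/m\ge\lambda\) for \(j\ge0\). Therefore
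\[m>Y(t)\ge\sum_{1\le j\le\lambda-2}(\lambda-j)\ge\tfrac12(\lambda-3)^2.\]
By (\ref{ulower}), \(u\ge(p-1)m/2\). Hence
\[p\le2\lambda+1<7+2\sqrt{2m}\le m/5,\]
where the last inequality uses \(m\ge300\). If \(p\le5\), then (\ref{ularge}) follows from \(u>4m\). If \(p>5\), then (\ref{ulower}) gives \(u-m-2p^2\ge(p-2)m-3p^2\ge\frac35pm-3p^2\ge0\).

Now \(w_{I_1}(t')\) is zero for \(t'<n\), and equals \(d-t'\le m\) for \(t'\ge n\). For \(n\le t'\le t+1\) we have \(t'-n\le2p\). So (\ref{nearright}), (\ref{nearleft}) and (\ref{ularge}) give \(f(t')\ge u-2p^2\ge m\). For \(t+2\le t'<d\), (\ref{right}) and (\ref{failure}) give
\[f(t')\ge(t'-t)(d-t')-(d-t)+c=(t'-t-1)(d-t'-1)+c-1\ge d-t'.\]
Thus \(I_1\) fits. \qed

\subsection{Proof of (4)}\label{secgeneral}

Here we carry the averaging argument of \cite{LL25} over to Dynkin diagrams. For \(\alpha\in R\), let \(\eta_\alpha\in\aaa^+\) be the fundamental coweight. It is admissible, because \(\zeta=\eta_\alpha+\iota\eta_\alpha\) satisfies (\ref{zeta}) and \(\langle\zeta,\eta_\alpha\rangle=\|\zeta\|^2/2>0\). Its form is the sum of the roots in \(\Sigma_{\{\alpha\}}\), with multiplicities.

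Put \(\Phi_R=\sum_{\beta\in\Sigma_R}m_\beta\beta\) and \(\Delta=\max_{\beta\in\Sigma_R}\beta(a)\). Then \(F^R_{D_R-g}(a)\ge\Phi_R(a)-g\Delta\). So it suffices to find \(\alpha\in R\) with \((\Phi_R-\varphi_{\eta_\alpha})(a)\ge g\Delta\), for the announced value of \(g\).

Let \(\Pi_0\) be the component of the Dynkin diagram that supports a root of \(\Sigma_R\) attaining \(\Delta\), and let \(M_0=\#(R\cap\Pi_0)\ge1\). The coefficients of a root in the basis \(\Pi\) are at most \(6\), so \(\Delta\le6\sum_{\delta\in\Pi_0}\delta(a)\).

Fix \(\delta\in\Pi_0\), and list \(R\cap\Pi_0\) as \(\alpha_1,\dots,\alpha_{M_0}\) by increasing distance from \(\delta\) in the tree \(\Pi_0\). Let \(\beta_j\) be the sum of the vertices of the smallest subtree containing \(\delta,\alpha_1,\dots,\alpha_j\). This is a root. Its support contains \(\delta\) and meets \(R\) exactly in \(\{\alpha_1,\dots,\alpha_j\}\). So it occurs in \(\Phi_R-\varphi_{\eta_\alpha}\) for \(M-j\) values of \(\alpha\in R\). Comparing the coefficients of each \(\delta\), we get
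\[\frac1M\sum_{\alpha\in R}(\Phi_R-\varphi_{\eta_\alpha})(a)\ge\frac{\Delta}{6M}\sum_{j=1}^{M_0}(M-j).\]
The term \(j=1\) alone contributes at least \(\Delta/12\). If \(G\) is simple, then \(M_0=M\) and the right side is \((M-1)\Delta/12\). \qed

\section{Free groups and proof of theorem \ref{examples}}\label{secexamples}

We keep \(m=\lceil d/2\rceil\) and \(n=\lfloor d/2\rfloor\). Our generators have two clusters of singular values, of sizes \(m\) and \(n\). They contract very strongly between the clusters, and only moderately within them. We work in \(\mathrm{GL}(d,\R)\); the generators have positive determinant and are rescaled into \(\SL(d,\R)\).

We use the combination theorem of Dey and Kapovich (\cite{DK23}), in the following form. Let \(A,B\subset\F\) be compact sets with non-empty interior, such that each flag of \(A\) is transverse to each flag of \(B\). Let \(\G_A,\G_B\) be Borel-Anosov subgroups such that \(\g B\subset\inte A\) for all non-trivial \(\g\in\G_A\), and \(\g A\subset\inte B\) for all non-trivial \(\g\in\G_B\). Then \(\G_A\) and \(\G_B\) generate their free product, which is Borel-Anosov.

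\subsection{Transverse plaques}

Let \(x^+\) be the standard flag and \(x^-\) the opposite flag. Matrices are written in blocks of sizes \(m\) and \(n\). Let \(H^+\) be the group of block diagonal, lower triangular unipotent matrices, and let \(V^+\) be the group of matrices \(\left(\begin{smallmatrix}1&0\\ *&1\end{smallmatrix}\right)\). Let \(H^-,V^-\) be their transposes. By exponential coordinates we identify \(Z^\pm:=H^\pm x^\pm\) with a Euclidean space, of dimension
\[\binom m2+\binom n2=\Big\lfloor\frac{(d-1)^2}4\Big\rfloor.\]
A flag transverse to \(x^\mp\) is uniquely of the form \(vz\) with \(v\in V^\pm\) and \(z\in Z^\pm\). Put \(\pi^\pm(vz)=z\).

For \(t\ne0\), let \(D_t=\left(\begin{smallmatrix}t&0\\0&1\end{smallmatrix}\right)\). It commutes with \(H^\pm\), fixes \(Z^\pm\) pointwise, and satisfies \(\pi^\pm\circ D_t=\pi^\pm\). As \(T\to\infty\), the maps \(D_T^{\pm1}\) converge to \(\pi^\pm\) in the \(C^1\) topology on compact subsets of the domain of \(\pi^\pm\).

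Choose an \(m\times n\) matrix \(W\) with no vanishing minor. Let \(v^-(t)=\left(\begin{smallmatrix}1&tW\\0&1\end{smallmatrix}\right)\), and let \(v^+(t)\) be its transpose. Each \(r\in[1,d-1]\) satisfies \(r\le n\) or \(r\ge m\). In both cases the upper right \(r\times r\) minor of \(v^-(1)\) is, up to sign, a minor of \(W\), of size \(r\) or \(d-r\) respectively. Hence \(v^\pm(1)x^\pm\) is transverse to \(x^\pm\). Note also that
\begin{equation}\label{scaling}
v^\pm(t)=D_t^{\mp1}v^\pm(1)D_t^{\pm1}\qquad(t\ne0).
\end{equation}
Call two sets transverse if each flag of one is transverse to each flag of the other. By openness and (\ref{scaling}), there are closed balls \(B^\pm\subset Z^\pm\) centered at \(x^\pm\), and \(t_0>0\), such that
\begin{enumerate}
\item[(i)] \(v^\pm(t)B^\pm\) is transverse to \(B^\pm\) for all \(t\ne0\);
\item[(ii)] \(v^+(t)B^+\) is transverse to \(v^-(t')B^-\) for \(|t|,|t'|\le t_0\).
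\end{enumerate}
Thus the set
\[\mathcal T^\pm:=\bigcup_{t\ne0}v^\mp(t)B^\mp\ \cup\bigcup_{|t|,|t'|\le t_0}v^\mp(t)v^\pm(t')B^\pm\]
is transverse to \(B^\mp\).

Let \(B_1\) be the ball concentric with \(B^+\) of half the radius, and let \(\Omega=\{\omega\in H^+:\omega x^+\in B_1\}\). The sets
\[K^+:=\pi^+(\mathcal T^+),\qquad K^-:=\pi^-(\Omega^{-1}\mathcal T^-)\]
are well defined. They are compact: by (\ref{scaling}), replacing the union over \(t\ne0\) by its term \(t=1\) does not change them. This compactness will let us use many generators without increasing the contraction within the clusters. Note that \(B^+\subset K^+\).

\subsection{The generators}

Choose a positive diagonal matrix \(b\) whose entries decrease so fast that \(b^{-1}K^-\subset\inte B^-\) and, for all \(\omega\in\Omega\),
\[\omega bK^+\subset\inte B^+,\qquad\omega b\text{ is }\tfrac12\text{-Lipschitz on }B^+.\]
The open sets \(\omega b(\inte B_1)\), \(\omega\in\Omega\), cover \(B_1\). Choose \(\omega_1,\dots,\omega_\nu\), with \(\nu\ge2\), giving a finite subcover. Let \(f_i\) be the diffeomorphism \(\omega_ib\) of \(Z^+\). For distinct \(t_1,\dots,t_\nu\in(0,t_0]\) and \(T>0\), define
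\[g_i:=v^+(t_i)\,\omega_i\,b\,D_T\,v^-(-t_i).\]

Let \(V\) be the closed unit ball of \(V^+\cong\R^{mn}\), and use coordinates \((z,v)\) for the flag \(vz\). As \(t_i\to0\) and \(T\to\infty\), the map \(g_i\) converges to \((z,v)\mapsto(f_i(z),0)\) in the \(C^1\) topology on \(B^+\times V\). Fix the \(t_i\) so small that lemma \ref{blender} applies for all large \(T\).

By (i) and (ii), the \(2\nu\) sets \(A_i^\pm:=v^\pm(t_i)B^\pm\) are pairwise transverse. If \(A\) is one of them and \(A\ne A_i^-\), then \(v^-(-t_i)A\subset\mathcal T^+\). So as \(T\to\infty\), uniformly near \(A\),
\[g_iy\to v^+(t_i)\,\omega_ib\,\pi^+(v^-(-t_i)y).\]
The limit map is continuous, takes values in \(v^+(t_i)Z^+\), and sends \(A\) into \(v^+(t_i)\inte B^+\). It therefore sends a neighborhood of \(A\) in \(\F\) into \(A_i^+\). Likewise, uniformly near \(A\ne A_i^+\),
\[g_i^{-1}y\to v^-(t_i)\,b^{-1}\pi^-(\omega_i^{-1}v^+(-t_i)y),\]
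and this limit sends a neighborhood of \(A\) into \(A_i^-\). Take small compact neighborhoods \(\hat A_i^\pm\) of the \(A_i^\pm\) in \(\F\), still pairwise transverse, and then take \(T\) large. We obtain
\begin{equation}\label{pingpong}
g_i^{\pm1}\hat A\subset\inte\hat A_i^\pm\qquad\text{for each of these neighborhoods }\hat A\ne\hat A_i^\mp.
\end{equation}

Property (\ref{pingpong}) and the hypothesis of lemma \ref{blender} persist under small perturbations of the \(g_i\). We may thus assume that the \(g_i\) generate a Zariski dense subgroup \(\G\) of \(\SL(d,\R)\). Indeed, a generic \(g_1\) generates a Zariski dense subgroup of a maximal torus. Only finitely many proper connected algebraic subgroups contain this torus, and a generic \(g_2\) normalizes none of them.

\subsection{End of the proof}

By lemma \ref{blender}, each \(g_i\) contracts \(B^+\times V\) into its interior. It has an attracting fixed point there, so its eigenvalues have distinct moduli and \(\langle g_i\rangle\) is Borel-Anosov. For \(j=2,\dots,\nu\) in turn, apply the combination theorem to \(\langle g_1,\dots,g_{j-1}\rangle\) and \(\langle g_j\rangle\), with
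\[A=\bigcup_{i<j}(\hat A_i^+\cup\hat A_i^-),\qquad B=\hat A_j^+\cup\hat A_j^-.\]
The required inclusions follow from (\ref{pingpong}). Hence \(\G\) is free and Borel-Anosov.

The attractor of the contractions \(g_i\) of \(B^+\times V\) lies in the closure of the \(\G\)-orbit of the attracting flag of \(g_1\), hence in \(\La\). By lemma \ref{blender}, its image under the Lipschitz map \((z,v)\mapsto z\) contains \(B_1\). So the Hausdorff dimension of \(\La\) is at least \(\dim Z^+=\lfloor(d-1)^2/4\rfloor\). \qed

\appendix

\section{A blender lemma}

We include a proof of the form of the blender argument of \cite{BD96} that was used above. Recall that the attractor of finitely many contractions \(g_i\) of a compact metric space is the unique non-empty compact set \(\mathcal A\) with \(\mathcal A=\bigcup_ig_i\mathcal A\).

\begin{lemma}\label{blender}
Let \(B_1\subset B\) be closed balls in a Euclidean space \(Z\), and let \(V\) be the closed unit ball of another Euclidean space. Let \(f_1,\dots,f_\nu\) be diffeomorphisms of \(Z\) that are \(\frac12\)-Lipschitz on \(B\) and satisfy
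\[f_i(B)\subset\inte B,\qquad B_1\subset\bigcup_if_i(\inte B_1).\]
If each \(g_i\) is sufficiently \(C^1\)-close on \(B\times V\) to \((z,v)\mapsto(f_i(z),0)\), then the \(g_i\) are contractions of \(B\times V\) into its interior, and their attractor meets \(\{z\}\times V\) for every \(z\in B_1\).
\end{lemma}
\begin{proof}
The first assertion is clear. Write
\[g_i(z,v)=\big(f_i(z+\phi_i(z,v)),\,h_i(z,v)\big),\]
where \(\phi_i\) and \(h_i\) have \(C^1\) norm at most \(\e\). By compactness, there is \(\delta>0\) such that, for each \(z\in B_1\), the ball of radius \(\delta\) around one of the points \(f_i^{-1}(z)\) lies in \(B_1\).

Let \(\chi:V\to B_1\) be \(1\)-Lipschitz, and choose such an \(i\) for the point \(\chi(0)\). The map
\[\Psi(z,v):=f_i^{-1}\big(\chi(h_i(z,v))\big)-\phi_i(z,v)\]
is \(O(\e)\)-Lipschitz and stays within \(O(\e)\) of \(f_i^{-1}(\chi(0))\), with constants independent of \(\chi\). For small \(\e\), it therefore maps \(B_1\times V\) into \(B_1\), and is \(\frac12\)-Lipschitz in each variable. The fixed point \(\chi'(v)\) of \(\Psi(\cdot,v)\) defines a \(1\)-Lipschitz map \(\chi':V\to B_1\). By construction, \(g_i\) sends the graph of \(\chi'\) into the graph of \(\chi\).

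Start with the constant map \(\chi=z\) and iterate. We get indices \(i_1,i_2,\dots\) such that \(g_{i_1}\cdots g_{i_k}(B\times V)\) meets \(\{z\}\times V\) for every \(k\). These nested compact sets shrink to a point of the attractor, which thus lies in \(\{z\}\times V\).
\end{proof}

\end{document}
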